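\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\def\F{\mathbb{F}}
\def\eps{\varepsilon}
\def\qed{\hfill$\blacksquare$}
\renewcommand{\Re}{\operatorname{Re}}

\title{Explicit bounds for the second smallest\\ prime non-residue below $p^{1/4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $q_1<q_2<\cdots$ for the prime non-residues of a non-principal character to a prime
modulus $p$. McGown proved explicitly that $q_2<Cp^{1/4}\log p$ when $p\geq 10^7$ and
$q_1>e^2\log p$. We remove the logarithm and both hypotheses: $q_2<32\,p^{1/4}$ for every $p$,
and $q_2<p^{1/4}$ for $p\geq 10^{24}$. Moreover,
$q_n\leq\bigl((\log p+3n+1)/8\bigr)^8$ for all $n$ and all $p\geq 10^7$.
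These bounds use the recent zero-free half-plane $\Re s>7/8$. A separate argument, which uses no
information on Dirichlet $L$-functions, removes the hypothesis on $q_1$ from McGown's bound and
divides his constant by more than three.
\end{abstract}

\section{Introduction and Summary}

Throughout, $\chi$ is a non-principal Dirichlet character whose modulus, unless we say otherwise,
is a prime $p$. A positive integer $n$ is a \emph{non-residue} if $\chi(n)\notin\{0,1\}$, and
$q_1<q_2<\cdots$ are the prime non-residues. We want bounds for these primes in which every
constant is a number and nothing depends on the order of $\chi$. Our starting point is the main
result of \cite{McG}.

\begin{theorem}[McGown]\label{T:McG}
Let $p\geq p_0\geq 10^7$, and let $u\geq e^2\log p$ be prime. Some non-residue coprime to $u$ is
less than $Cp^{1/4}\log p$, where $C$ decreases from $11.0421$ at $p_0=10^7$ to $6.1374$ at
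$p_0=10^{20}$.
\end{theorem}

With $u=q_1$ this bounds $q_2$, unless $q_1$ is small. Ma, McGown, Rhodes and Wanner \cite{MMRW}
dispensed with that restriction at the cost of further logarithms. They obtained
$q_n\leq Cp^{1/4}(\log p)^{(n+1)/2}$, where for $n=2$ one may take $C=2.408$ if $p\geq 10^7$ and
$C=1.670$ if $p\geq10^{20}$. Pollack \cite{Pol} proved $q_n\ll_{n,\eps}p^{1/(4\sqrt e)+\eps}$.
Explicit results with exponent below $1/4$, however, have required enormous moduli even for
$q_1$. For instance, Trevi\~no \cite{Tre} has $q_1<p^{1/6}$ for $p\geq 10^{4732}$; see
\cite{Fra} for refinements.

The following theorem has recently changed the asymptotic picture. It is Theorem~1.1 of the
preprint \cite{OAI}, which is accompanied by a Lean formalization.

\begin{theorem}[OpenAI]\label{T:QRH}
No Dirichlet $L$-function, including $\zeta(s)$, has a zero with $\Re s>7/8$.
\end{theorem}

Call $\theta$ \emph{admissible} if this statement holds with $\theta$ in place of $7/8$.
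Building on \cite{OAI}, Liu \cite{Liu} and Xu and Sang \cite{XS} give slightly smaller admissible
values, the latter reaching $0.8748867$. It is noted in \cite{OAI} that Theorem~\ref{T:QRH} bounds
the least quadratic non-residue by a power of $\log p$. Indeed, a classical argument
\cite[Chapter~9]{Mon} gives $q_1\ll(\log p)^{1/(1-\theta)}$, with an unspecified constant.
Kerr, Punch and Trudgian \cite{KPT} ask, in the context of character sums, what explicit constants
the half-plane can supply. We show that for non-residues it does better than
Theorem~\ref{T:McG} throughout the range of that theorem.

\begin{theorem}\label{T:A}
Let $p_0$ and $C$ be as in Table~\ref{Tab}. If $p\geq p_0$ and $u$ is any prime, then there is a
prime non-residue $\ell\neq u$ with
$$
  \ell<C\,p^{1/4}\,.
$$
In particular, $C=32$ is valid for every prime $p$.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|c|}
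\hline
$p_0$ & $3$ & $10^7$ & $10^{10}$ & $10^{15}$ & $10^{20}$ & $10^{24}$ & $10^{30}$\\
\hline
$C$  & $32$ & $25$ & $19$ & $9$ & $3$ & $1$ & $0.17$\\
$C'$ & -- & $3.6$ & $2.1$ & $1.75$ & $1.7$ & $1.7$ & $1.7$\\
\hline
\end{tabular}
\caption{The constants in Theorems~\ref{T:A} and~\ref{T:C}\label{Tab}}
\end{table}

For comparison, at $p=10^{20}$ the bounds of \cite{McG} and \cite{MMRW} are about $283\,p^{1/4}$
and $522\,p^{1/4}$, against $3\,p^{1/4}$ here. The next theorem is stronger for large $p$, and it
allows us to exclude any number of primes. As usual, $\omega(u)$ is the number of distinct prime
factors of $u$.

\begin{theorem}\label{T:B}
Let $\theta\in[0.87,\,7/8]$ be admissible and put $\delta=1-\theta$. If $p\geq10^7$ and $u$ is any
positive integer, then there is a prime non-residue $\ell\nmid u$ with
$$
  \ell\leq\bigl(\delta\,(\log p+3\,\omega(u)+4)\bigr)^{1/\delta}\,.
$$
The same holds for an arbitrary modulus $m\geq10^7$, with $\log m$ and $\omega(mu)$ in place of
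$\log p$ and $\omega(u)$.
\end{theorem}

Since Theorem~\ref{T:QRH} is so recent, it is useful to have an improvement of
Theorem~\ref{T:McG} that does not depend on it. The only deep input to the following result is
Weil's bound.

\begin{theorem}\label{T:C}
Let $p_0\geq10^7$ and $C'$ be as in Table~\ref{Tab}. If $p\geq p_0$ and $u$ is any prime, then
some non-residue coprime to $u$ is at most $C'p^{1/4}\log p$.
\end{theorem}

The consequences for the primes $q_n$ are as follows.

\begin{corollary}\label{C:1}
With the constants of Table~\ref{Tab}, for $p\geq p_0$ we have
$$
  q_2<C\,p^{1/4}\,,\qquad q_1q_2<C^2p^{1/2}\,.
$$
Independently of Theorem~\ref{T:QRH}, we have $q_2\leq C'p^{1/4}\log p$ for $p\geq p_0\geq 10^7$.
\end{corollary}

The bound for the product in \cite{McG} is $24\,p^{1/2}(\log p)^2$, for $p\geq10^{18}$ and
$\chi$ of odd order.

\begin{corollary}\label{C:2}
For $p\geq10^7$ and every $n\geq1$,
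$$
  q_n\leq\left(\frac{\log p+3n+1}{8}\right)^8\,.
$$
In particular, $q_2<p^{1/6}$ for $p\geq10^{61}$.
\end{corollary}

With the value of $\theta$ from \cite{XS}, the exponent in Theorem~\ref{T:B} is less than $7.993$.
We do not improve on the exponent $1/(1-\theta)$ itself. Thus we fall short of the bound
$O((\log p)^2)$, which is known under the generalized Riemann hypothesis \cite{Bach,LLS}.

\section{Outline of the Proof}

For Theorems~\ref{T:A} and~\ref{T:B}, fix an admissible $\theta\in[0.87,\,7/8]$ and put
$$
  \delta=1-\theta\,,\qquad c=\theta-\frac12\,,\qquad
  v(t)=\frac{2e^{-t/2}}{\cosh ct}=\frac{4}{e^{\theta t}+e^{\delta t}}\,.
$$

\begin{definition}
A \emph{test function} is an even continuous function $f\geq0$ such that $f(0)=1$, the Fourier
transform of $f$ is non-negative, and for some $T>0$ the function $f$ is $C^2$ on $[0,T]$ and
vanishes on $[T,\infty)$. We write
$$
  A(f)=|f'(0^+)|+|f'(T^-)|+\int_0^T|f''(t)|\,dt\,.
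$$
\end{definition}

Every test function satisfies $f\leq1$ and $2|f'|\leq A(f)$.

\begin{proposition}\label{P:1}
If $\chi$ is primitive modulo $m\geq3$ and $f$ is a test function, then
\begin{multline*}
  4\int_0^\infty e^{\delta t}f(t)\,dt\leq\log m+4.03+0.19\,A(f)\\
  +\sum_{n\geq2}\Lambda(n)\bigl(1-\Re\chi(n)\bigr)v(\log n)f(\log n)\,.
\end{multline*}
\end{proposition}

We prove this in \S\ref{S:P1} by subtracting the explicit formula for $\zeta(s)$ from that for
$L(s,\chi)$. We first divide $f$ by $\cosh ct$, so that every zero contributes with the same sign.
This is the device used by Odlyzko and Poitou for discriminants (see \cite{Odl}), applied to a
narrower strip. In the proof of Theorem~\ref{T:A} we also let the support of $f$ extend past the
range in which $\chi$ is known, as Lamzouri, Li and Soundararajan do in \cite{LLS}.

Theorem~\ref{T:C} comes from estimating the following quantity from above and from below.

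\begin{definition}
For positive integers $t,d$, let $N(\chi,t,d)$ be the number of $x\in\F_p$ such that
$$
  \chi(x+j)=\chi(x+j+d)\neq0\qquad(0\leq j<t)\,.
$$
Put $W=\{0,\dots,t-1\}\cup\{d,\dots,d+t-1\}$ and $w=|W|=t+\min(t,d)$.
\end{definition}

\begin{lemma}\label{L:weil}
If $\chi$ has prime order $k$, $t+d\leq p$ and $2k^t\geq\sqrt p+2$, then
$N(\chi,t,d)\leq(1-1/k)\,w\sqrt p$.
\end{lemma}

\begin{proposition}\label{P:2}
Let $u$ be prime, and suppose that $\chi(n)=1$ whenever $1\leq n\leq H$ and $u\nmid n$.
Let $t\geq7$ be an integer with $2H^2<tp$ and $Z:=H/(t+\frac12)\geq30$. Then for some positive
integer $d<8t/5$,
$$
  N(\chi,t,d)\geq w\,Z^2\eta(Z)\,,\qquad\text{where}\quad
  \eta(Z)=0.0933-\frac{2.5\log Z+4.5}{Z}\,.
$$
\end{proposition}

As in Burgess' method, on which \cite{McG} and \cite{MMRW} are based, the values of $x$ are
fractions with small numerator and denominator. Those papers look for intervals on which $\chi$ is
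almost constant, which is difficult when $u$ is somewhat smaller than $\log p$. We ask only that
$\chi$ be periodic on the interval, with a suitable power of $u$ as its period. The details are in
\S\ref{S:P2}. The theorems are deduced in \S\ref{S:thms} and the corollaries in \S\ref{S:cors}.

\section{Proof of Proposition~\ref{P:1}}\label{S:P1}

Given a test function $f$, set
$$
  F(t)=\frac{f(t)}{\cosh ct}\,,\qquad \Phi(s)=\int_{-\infty}^{\infty}F(t)e^{(s-1/2)t}\,dt\,.
$$
Let $\chi$ be primitive modulo $m\geq 3$, and write $\chi(-1)=(-1)^a$ with $a\in\{0,1\}$.
Weil's explicit formula \cite[Theorem~12.13]{MV} states that
\begin{align*}
  \sum_{\rho}\Phi(\rho)={}&\log\frac m\pi+\frac{\Gamma'}{\Gamma}\Bigl(\frac14+\frac a2\Bigr)
  +\int_0^\infty\frac{2e^{-(1/2+a)t}}{1-e^{-2t}}\bigl(1-F(t)\bigr)\,dt\\
  &-2\sum_{n\geq2}\frac{\Lambda(n)\Re\chi(n)}{\sqrt n}F(\log n)\,,
\end{align*}
where $\rho$ runs over the non-trivial zeros of $L(s,\chi)$. For $\zeta(s)$ one takes $m=1$, $a=0$,
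$\chi=1$ and adds $\Phi(0)+\Phi(1)$ to the right side. We subtract the two formulas and use
$$
  \frac{\Gamma'}{\Gamma}\Bigl(\frac34\Bigr)-\frac{\Gamma'}{\Gamma}\Bigl(\frac14\Bigr)
  =\pi=\int_0^\infty\frac{dt}{\cosh(t/2)}\,.
$$
This gives
\begin{align}
  4\int_0^\infty F(t)\cosh\frac t2\,dt={}&\log m+a\int_0^\infty\frac{F(t)\,dt}{\cosh(t/2)}
  +\Sigma_\zeta-\Sigma_\chi\nonumber\\
  &+\sum_{n\geq2}\Lambda(n)\bigl(1-\Re\chi(n)\bigr)v(\log n)f(\log n)\,,\label{E:diff}
\end{align}
where $\Sigma_\zeta$ and $\Sigma_\chi$ are the sums of $\Re\Phi(\rho)$ over the non-trivial zeros
of $\zeta(s)$ and $L(s,\chi)$. By admissibility and the functional equation, all these zeros
satisfy $|\Re\rho-\frac12|\leq c$.

\begin{lemma}\label{L:zeros}
We have $\Sigma_\chi\geq0$ and $\Sigma_\zeta\leq0.11+0.19\,A(f)$.
\end{lemma}

\noindent\textbf{Proof.}
For $s=\beta+i\gamma$ with $b:=|\beta-\frac12|\leq c$ we have
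$$
  \Re\Phi(s)=2\int_0^Tf(t)g(t)\cos\gamma t\,dt\,,\qquad g(t)=\frac{\cosh bt}{\cosh ct}\,.
$$
When $b=c$ this is the Fourier transform of $f$, so it is non-negative. The function $\Re\Phi$ is
harmonic and tends to $0$ at infinity in the strip. By the minimum principle it is non-negative on
the whole strip, and hence $\Sigma_\chi\geq0$.

Write $g'=gr$ with $r=b\tanh bt-c\tanh ct$. On $[0,\infty)$ we have $-c\leq r\leq0$ and
$\int|r'|\leq2c$. Consequently $0<g\leq1$, $\int|g'|\leq1$ and $\int|g''|\leq3c\leq9/8$.
Two integrations by parts give
$$
  |\Re\Phi(s)|\leq\frac2{\gamma^2}\Bigl(A(f)+2\sup|f'|+\frac98\Bigr)
  \leq\frac{4A(f)+9/4}{\gamma^2}\,.
$$
The non-trivial zeros of $\zeta(s)$ satisfy $|\gamma|>14$ and
$\sum1/(\rho(1-\rho))=0.04619\ldots$. Since $\Re\,(\rho(1-\rho))^{-1}\geq(\gamma^2+1)^{-1}$, it
follows that $\sum\gamma^{-2}<0.0465$. This proves the second assertion.\qed

\vspace{1ex}
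\noindent\textbf{Proof of Proposition~\ref{P:1}.}
As $\log\cosh$ is convex,
$$
  \int_0^\infty\frac{F(t)\,dt}{\cosh(t/2)}\leq\int_0^\infty\frac{dt}{\cosh^2(\theta t/2)}
  =\frac2\theta<2.30\,.
$$
Next, the difference
$$
  D(t)=e^{\delta t}-\frac{\cosh(t/2)}{\cosh ct}=\frac{2\sinh\delta t}{e^{2ct}+1}
$$
is non-negative and decreases as $\theta$ increases. Expanding in a geometric series, we find
$$
  \int_0^\infty D(t)\,dt=\sum_{j\geq1}(-1)^{j-1}\Bigl(\frac1{2cj-\delta}-\frac1{2cj+\delta}\Bigr)
  =\frac{\pi}{2c\sin(\pi\delta/2c)}-\frac1\delta\,.
$$
At $\theta=0.87$ this equals $0.4048\ldots$. So the left side of (\ref{E:diff}) is at least
$4\int_0^\infty e^{\delta t}f(t)\,dt-1.62$. Now apply Lemma~\ref{L:zeros}, noting that
$2.30+1.62+0.11=4.03$.\qed

\vspace{1ex}
To use the proposition we need to know how much a single prime can contribute.

\begin{lemma}\label{L:one}
The powers of a prime $\ell$ contribute at most $3.09$ to the sum in Proposition~\ref{P:1}.
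They contribute at most $3$ if $\ell\geq3$, and at most $0.001$ if $\ell\geq10^7$.
\end{lemma}

\noindent\textbf{Proof.}
The contribution can only grow if we replace $f$ by $1$ and $\theta$ by $0.87$. Put
$a_j=1/(\ell^{0.87j}+\ell^{0.13j})$ for $j\geq1$, and $a_0=2a_1-a_2$. For $t\geq0$ we have
$$
  \frac{v''(t)}{v(t)}=\Bigl(\frac12+c\tanh ct\Bigr)^2-\frac{c^2}{\cosh^2ct}>0\,,
$$
so $(a_j)_{j\geq0}$ is a convex sequence tending to $0$. Summing by parts twice and using the
positivity of Fej\'er's kernel, we get $a_0/2+\sum_{j\geq1}a_j\cos j\varphi\geq0$ for all real
$\varphi$. Hence, if $\chi(\ell)=e^{i\varphi}$, the contribution is at most
$$
  E(\ell)=4\log\ell\,\Bigl(2a_1+\frac{a_2}2+\sum_{j\geq3}a_j\Bigr)\,.
$$
The same bound is clear if $\chi(\ell)=0$. We evaluate $a_j$ when $\ell^j\leq100$ and use
$a_j\leq\ell^{-0.87j}$ otherwise. This gives
$$
  E(2)<3.085\,,\quad E(3)<2.995\,,\quad E(5)<2.76\,,\quad E(7)<2.51\,.
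$$
For $\ell\geq11$, put $y=\ell^{-0.87}$. Then
$E(\ell)\leq4y\log\ell\,\bigl(2+y/2+y^2/(1-y)\bigr)$. This expression decreases with $\ell$; it is
less than $2.5$ at $\ell=11$ and less than $0.001$ at $\ell=10^7$.\qed

\section{Proof of Proposition~\ref{P:2}}\label{S:P2}

We begin with the upper bound, which is a standard application of Weil's theorem
\cite[Theorem~5.41]{LN}: if $\chi$ has order $k$, and $P\in\F_p[y]$ has $r$ distinct roots and is
not a constant times a $k$th power, then $|\sum_y\chi(P(y))|\leq(r-1)\sqrt p$.

\vspace{1ex}
\noindent\textbf{Proof of Lemma~\ref{L:weil}.}
Let $V\subset\F_k^W$ be the span of the $t$ linearly independent vectors $e_j-e_{j+d}$,
$0\leq j<t$. For $\mathbf z\in V$, let $\nu(\mathbf z)$ be the number of non-zero coordinates, and
put $\chi_{\mathbf z}(x)=\prod_{z_i\neq0}\chi(x+i)^{z_i}$. For each $x$, the sum
$\sum_{\mathbf z}\chi_{\mathbf z}(x)$ is the sum of a character over a subgroup of $V$, so it is
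non-negative. It equals $k^t$ if $x$ is counted by $N(\chi,t,d)$.

Let $\mathbf z\neq0$, choose $i_0$ with $z_{i_0}\neq0$, and substitute $x=-i_0+1/y$. Since
$\sum z_i=0$, we obtain
$$
  1+\sum_{x\in\F_p}\chi_{\mathbf z}(x)
  =\sum_{y\in\F_p}\ \prod_{i\neq i_0,\ z_i\neq0}\chi\bigl(1+(i-i_0)y\bigr)^{z_i}\,.
$$
The right side has modulus at most $(\nu(\mathbf z)-2)\sqrt p$. The mean of $\nu$ over $V$ is
$(1-1/k)w$, and therefore
$$
  k^tN(\chi,t,d)\leq p+k^t(1-1/k)w\sqrt p-2(k^t-1)\sqrt p\leq k^t(1-1/k)w\sqrt p\,.
$$
This proves the lemma.\qed

\begin{lemma}\label{L:phi}
For $Y\geq6$,
$$
  G(Y):=2\sum_{b\leq Y}\frac{\phi(b)}b\,(Y-b)\geq\frac6{\pi^2}\,Y(Y-4)\,.
$$
\end{lemma}

\noindent\textbf{Proof.}
From $\phi(b)/b=\sum_{n\mid b}\mu(n)/n$ we get
$$
  G(Y)=\sum_{n\leq Y}\mu(n)\left(\frac{Y^2}{n^2}-\frac Yn
  +\Bigl\{\frac Yn\Bigr\}\Bigl(1-\Bigl\{\frac Yn\Bigr\}\Bigr)\right).
$$
We have $\sum_{n>Y}n^{-2}\leq Y^{-1}+Y^{-2}$ and $|\sum_{n\leq Y}\mu(n)/n|\leq1$. Thus
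$G(Y)\geq6Y^2/\pi^2-9Y/4-1$, which suffices for $Y\geq6$.\qed

\vspace{1ex}
\noindent\textbf{Proof of Proposition~\ref{P:2}.}
The hypotheses imply $H<p$. Let $d=u^s$, with $s\geq0$ to be chosen, and put
$$
  U=ud\,,\qquad h=t+d-1\,,\qquad B=H/h\,.
$$
Consider the pairs of coprime integers $(a,b)$ with
\begin{equation}\label{E:pairs}
  b\neq0\,,\qquad0<a\leq H\,,\qquad0<a+hb\leq H\,.
\end{equation}
Any two of them satisfy $|ab'-a'b|\leq2HB<p$, so the classes $x=a/b\in\F_p$ are distinct.
Call a pair \emph{good} if $U\nmid a+jb$ for all $j\in W$.

Suppose that $(a,b)$ is good and $0\leq j<t$. The integers $a+jb$ and $a+(j+d)b$ are congruent
modulo $u^s$, and neither is divisible by $u^{s+1}$. So they contain $u$ to the same power. Both
lie in $[1,H]$, and hence $\chi$ takes the same non-zero value on them. Dividing by $\chi(b)$, we
see that $x=a/b$ is counted by $N(\chi,t,d)$. It remains to count good pairs.

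For fixed $b$ with $0<|b|<B$, condition (\ref{E:pairs}) confines $a$ to an interval of length
$h(B-|b|)$. By inclusion and exclusion, the number of such $a$ coprime to $b$ differs by at most
$2^{\omega(|b|)}$ from
$$
  M_b=\frac{\phi(|b|)}{|b|}\,h(B-|b|)\,.
$$
If $u\nmid b$, the number of these $a$ in a given class modulo $U$ differs from $M_b/U$ by at most
the same amount. If $u\mid b$, every pair is good. Also
$\sum_{1\leq b\leq B}2^{\omega(b)}\leq B(\log B+1)$. We claim that there are $d<8t/5$ and
$\varrho>0$ such that
\begin{gather}
  N(\chi,t,d)\geq\frac{6}{\pi^2}\,\varrho\,hB^2\Bigl(1-\frac{20}Z\Bigr)-2(w+1)B(\log B+1)\,,
  \label{E:count}\\
  hw/\varrho\leq6.51\,(t+\tfrac12)^2\,.\label{E:cost}
\end{gather}

Suppose first that $u\leq5$. Take $d=1$ and, as in \cite{MMRW}, keep only the $b$ divisible by
$u$. Since $\phi(ub')\geq(u-1)\phi(b')$, the corresponding $M_b$ sum to at least $(u-1)hG(B/u)$.
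As $B/u\geq Z/5\geq 6$, Lemma~\ref{L:phi} gives (\ref{E:count}) with $\varrho=(u-1)/u^2$. Moreover
$hw/\varrho\leq6.25\,t(t+1)$, which gives (\ref{E:cost}).

Now suppose that $u\geq7$. Let $U$ be the least power of $u$ with $U\geq8t/5$, so that $d<8t/5$.
For each $b$ coprime to $u$ we discard at most $w$ classes modulo $U$. So every $b$ yields at least
$\varrho M_b-(w+1)2^{\omega(|b|)}$ good pairs, where $\varrho=1-w/U$. Put $y=d/t$, and note that
$U\geq t\max(8/5,7y)$. In each of the following three ranges we find that $\varrho>0$ and
$$
  \frac{hw}{\varrho\,t^2}\leq
  \begin{cases}
    56(1+y)^2/13 & \text{if } y\leq8/35\,,\\
    7y(1+y)^2/(6y-1) & \text{if } 8/35\leq y\leq1\,,\\
    14y(1+y)/(7y-2) & \text{if } 1\leq y\leq8/5\,.
  \end{cases}
$$
The first function is increasing and the other two are convex. Their values at $y=8/35$, $1$ and
$8/5$ are $6.501\ldots$, $5.6$ and $6.33\ldots$, which proves (\ref{E:cost}). As $B\geq Z/2.6$,
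Lemma~\ref{L:phi} again gives (\ref{E:count}).

Finally, divide (\ref{E:count}) by $w$, and use (\ref{E:cost}) together with $w\geq8$ and
$B\leq15Z/14$. We obtain
$$
  \frac{N(\chi,t,d)}w\geq0.0933\,Z(Z-20)-2.42\,Z(\log Z+1.07)\geq Z^2\eta(Z)\,,
$$
as required.\qed

\section{Proofs of the Theorems}\label{S:thms}

\noindent\textbf{Proof of Theorem~\ref{T:B}.}
Put $X=\delta(\log p+3\omega(u)+4)$ and $\lambda=\log X$. Since $p\geq10^7$ and $\delta\geq1/8$,
we have $\lambda>0.92$. Take the function equal to $\cosh s$ on $[-\lambda/2,\lambda/2]$ and to
zero elsewhere, convolve it with itself, and normalize the value at $0$. The result is the test
function given by
$$
  f_0(s)=\frac{(\lambda-s)\cosh s+\sinh(\lambda-s)}{\lambda+\sinh\lambda}\qquad(0\leq s\leq\lambda)
$$
and vanishing for $s\geq\lambda$. The numerator has derivative $-(1+\cosh\lambda)$ at both
endpoints, and its second derivative is $(\lambda-s)\cosh s+\sinh(\lambda-s)-2\sinh s$. Hence
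$$
  A(f_0)\leq\frac{2(1+\cosh\lambda)+4(\cosh\lambda-1)}{\lambda+\sinh\lambda}\leq6\,.
$$
We use $f(t)=f_0(\delta t)$. Then $A(f)\leq6\delta\leq0.78$, and $f(\log n)=0$ for
$n\geq X^{1/\delta}$. Direct integration gives
$$
  4\int_0^\infty e^{\delta t}f(t)\,dt=\frac{X+R}\delta\,,\qquad
  R=\frac{\lambda e^\lambda+\lambda^2-\lambda-2\sinh\lambda}{\lambda+\sinh\lambda}\,.
$$
The function $\lambda e^\lambda+\lambda^2-1.04\lambda-2.04\sinh\lambda$ is positive at
$\lambda=0.92$ and increasing from there on. So $R>0.04$, and $R/\delta>0.3$.

If the theorem were false, then only $p$ and the primes dividing $u$ could contribute to the sum
in Proposition~\ref{P:1}. By Lemma~\ref{L:one} that sum would be at most $3\omega(u)+0.091$. We
would then have
$$
  \log p+3\omega(u)+4.3<\log p+4.03+0.149+3\omega(u)+0.091\,,
$$
that is, $4.3<4.27$, which is absurd. For a general modulus $m$, apply the same argument to the
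primitive character inducing $\chi$, with $mu$ in place of $u$.\qed

\vspace{1ex}
\noindent\textbf{Proof of Theorem~\ref{T:A}.}
Take $\theta=7/8$ and put $x=Cp^{1/4}$. For $p\geq10^{40}$ we have
$((\log p+7)/8)^8<0.06\,p^{1/4}$, so Theorem~\ref{T:B} suffices. Assume therefore that
$p<10^{40}$.

Suppose that $p\leq x$; this can happen only for $C=32$. If $p=3$, one of $2$ and $5$ will do.
If $p\geq5$, it is enough to find a non-residue in $[1,p-1]$ coprime to $u$. There are at least
$(p-1)/2$ non-residues in this interval. If all were multiples of $u$, then $u$ would be $2$,
$\chi$ would be quadratic, and every even number below $p$ would be a non-residue. This
contradicts $\chi(4)=1$. So we may assume that $p>x$, and then $x>32^{4/3}$ for each entry of the
table.

Suppose that no prime $\ell\leq x$ other than $u$ is a non-residue. Put
$$
  T=\log x+2\,,\qquad S=T/8\,,\qquad f(t)=\max(0,1-|t|/T)\,.
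$$
Then $S>0.827$, and $f$ is a test function with $A(f)=2/T<0.303$. Let
$V(y)=y^{-7/8}f(\log y)$. We apply Proposition~\ref{P:1}, using Lemma~\ref{L:one} for the powers of
$u$ and the bound $(1-\Re\chi(n))v(\log n)\leq8n^{-7/8}$ for $n>x$. This gives
\begin{equation}\label{E:tail}
  4\int_0^Te^{t/8}f(t)\,dt\leq\log p+7.18+8\sum_{n>x}\Lambda(n)V(n)\,.
\end{equation}
B\"uthe \cite[Theorem~2]{Bue} proved that $|\psi(y)-y|\leq0.94\sqrt y$ for $11<y\leq10^{19}$.
The function $V$ is decreasing and vanishes beyond $e^2x<10^{19}$. By partial summation,
\begin{align*}
  \sum_{n>x}\Lambda(n)V(n)-\int_x^\infty V(y)\,dy
  &\leq0.94\left(2\sqrt x\,V(x)+\frac12\int_x^\infty\frac{V(y)}{\sqrt y}\,dy\right)\\
  &\leq0.94\,x^{-3/8}\Bigl(\frac4T+\frac1T\Bigr)\,.
\end{align*}
Inserting this in (\ref{E:tail}) and evaluating the integrals, we obtain $P(x)\leq\log p$, where
$$
  P(x)=32\left(\frac{\kappa e^S-1}S-1\right)-7.18-\frac{4.7}{Sx^{3/8}}\,,\qquad
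  \kappa=\frac52e^{-1/4}-1=0.947001\ldots\,.
$$
We will show that in fact $P(x)>\log p$. Put $Q(S)=(\kappa e^S-1)/S-S$. Since
$\log p=32S-8-4\log C$, we have
\begin{equation}\label{E:gap}
  P(x)-\log p=32\,Q(S)-31.18-\frac{4.7}{Sx^{3/8}}+4\log C\,.
\end{equation}
Now $Q'(S)=(S-1)(\kappa e^S-S-1)/S^2$, and $\kappa e^S>S+1$ for $S\geq0.8$. So in our range $Q$
has its minimum $Q(1)=0.57421\ldots$ at $S=1$, and it increases afterwards. For $C=32$ it follows
that (\ref{E:gap}) exceeds
$$
  18.37-31.18-1.01+13.86>0\,.
$$
For the other entries of Table~\ref{Tab} we have $S>1$. Hence (\ref{E:gap}) increases with $p$, and
we need only check it at $p=p_0$. In the following table, $P$ is rounded down and $\log p_0$ is
rounded up.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
$p_0$ & $10^7$ & $10^{10}$ & $10^{15}$ & $10^{20}$ & $10^{24}$ & $10^{30}$\\
\hline
$P(Cp_0^{1/4})$ & $16.15$ & $23.07$ & $34.76$ & $46.33$ & $55.30$ & $69.62$\\
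$\log p_0$ & $16.12$ & $23.03$ & $34.54$ & $46.06$ & $55.27$ & $69.08$\\
\hline
\end{tabular}
\end{center}
This contradiction produces a prime non-residue $\ell\neq u$ with $\ell\leq x$. The inequality is
strict because $x$ is irrational.\qed

\vspace{1ex}
\noindent\textbf{Proof of Theorem~\ref{T:C}.}
Put $H=C'p^{1/4}\log p$. For $p\geq10^7$ we have $H<p$ and $2H^2<7p$. Suppose that $\chi(n)=1$
for all $n\leq H$ coprime to $u$. This remains true for every power of $\chi$, so we may assume
that the order $k$ of $\chi$ is prime.

Let $\sigma=\log_2(\sqrt p+2)>11$ and $Z_0=H/(\sigma+\frac12)$. If $k=2$, take
$t=\lfloor\sigma\rfloor$. If $k\geq3$, take $t=\lceil(\sigma-1)/\log_23\rceil$; then
$t+\frac12\leq0.631\sigma+0.87\leq(\sigma+\frac12)/\sqrt2$. In both cases $t\geq7$ and
$2k^t\geq\sqrt p+2$. The number $Z=H/(t+\frac12)$ is at least $Z_0$ in the first case and at least
$\sqrt2\,Z_0$ in the second.

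The ratio $z=Z_0/p^{1/4}$ increases with $p$, and $\eta$ is increasing. Evaluating at $p=p_0$, we
get the following lower bounds for all $p\geq p_0$.
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
$p_0$ & $10^7$ & $10^{10}$ & $10^{15}$ & $10^{20}$\\
\hline
$z$ & $4.78$ & $2.82$ & $2.37$ & $2.32$\\
$Z_0$ & $268$ & $891$ & $13300$ & $232000$\\
$\eta(Z_0)$ & $0.0243$ & $0.0691$ & $0.0911$ & $0.0931$\\
\hline
\end{tabular}
\end{center}
In every column $z^2\eta(Z_0)>1/2$. Thus $Z^2\eta(Z)$ exceeds $\sqrt p/2$ if $k=2$, and exceeds
$\sqrt p$ if $k\geq3$. But Proposition~\ref{P:2} and Lemma~\ref{L:weil} together give
$Z^2\eta(Z)\leq(1-1/k)\sqrt p$, a contradiction.\qed

\section{Proofs of the Corollaries}\label{S:cors}

\noindent\textbf{Proof of Corollary~\ref{C:1}.}
A non-residue coprime to $q_1$ is divisible by a prime non-residue other than $q_1$, so it is at
least $q_2$. The bounds for $q_2$ therefore follow from Theorems~\ref{T:A} and~\ref{T:C} with
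$u=q_1$. For the product, use $q_1<q_2$.\qed

\vspace{1ex}
\noindent\textbf{Proof of Corollary~\ref{C:2}.}
Take $\theta=7/8$ and $u=q_1\cdots q_{n-1}$ in Theorem~\ref{T:B}. For the last assertion, note
that $L/6-8\log((L+7)/8)$ increases for $L>41$ and exceeds $0.09$ at $L=61\log10$.\qed

\end{document}
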